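\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cdet}{C_{\mathrm{det,auth}}}
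\newcommand{\cfast}{C^{*}_{\mathrm{det,auth}}}
\newcommand{\comni}{C_{\mathrm{omni}}}
\newcommand{\czero}{C_{s_0}}
\newcommand{\Pc}{P_{\mathrm{c}}}

\begin{document}

\title{The Deterministic Authentication Capacity:\\ A Myopic Adversary Is Harmless or Omniscient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study keyless authentication with deterministic codes over a finite arbitrarily-varying channel. The adversary chooses the states after seeing the whole codeword through a noisy channel. Bakshi et al.\ left open the question of when the capacity of this model is positive.

We show that the capacity obeys a dichotomy. It equals the Shannon capacity of the undisturbed channel if two conditions hold: the adversary's channel is not more capable than the receiver's, and the adversary cannot simulate a legitimate transmission. Otherwise it equals the capacity against an adversary that sees the codeword without noise. This holds for every channel when the error probability is required to be $O(1/n)$. When the error may vanish arbitrarily slowly, it holds for every channel off the boundary of the more capable order. In the full-rate case, any channel code can be made into an authentication code by appending logarithmically many symbols. The converse rests on a comparison of channels that is uniform in the block length: passing to a strictly more capable channel multiplies the error probability of any code by at most a constant.

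The simulatability condition is multi-letter in general. We reduce it to a single-letter condition for a class that contains all additive and all deterministic channels. Our examples include two channels of capacity zero whose product has full capacity.
\end{abstract}

\section{Introduction}

A receiver on an open medium must decide whether what it hears is what was sent. In \emph{keyless authentication} it does so without sharing any secret with the transmitter. An adversary controls the state of an arbitrarily-varying channel (AVC). If the adversary stays silent, the receiver has to decode correctly. If the adversary interferes, the receiver may raise an alarm, but it must not accept a false message.

A \emph{myopic} adversary sees a noisy copy of the codeword before it acts. As the quality of this copy varies, the model moves from an oblivious adversary to an omniscient one. One would like to know how the capacity changes along the way. This paper addresses that question for deterministic encoders, where the adversary's only uncertainty about the codeword is its uncertainty about the message.

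\subsection*{Related Work}

Kosut and Kliewer~\cite{KK} settled the oblivious case: the capacity is zero if the channel is \emph{overwritable}, and it is the no-adversary capacity $\czero$ otherwise. Bakshi, Beemer, Kosut, Graves, Kliewer and Yu~\cite{BBK} studied the myopic case. For deterministic codes they proved three results. The capacity is positive if the channel is not \emph{$I$-overwritable}. It is zero if the channel is $I$-overwritable and the receiver's channel is degraded with respect to the adversary's. It is $\czero$ for a binary additive channel in which both parties observe through binary symmetric channels and the adversary's is the noisier one. A tight condition for positivity is the first open problem in~\cite{BBK}. It is also the one entry marked open in the comparison of adversary models in~\cite[Table~I]{BPDK}.

Myopic adversaries were introduced for error correction by Sarwate~\cite{Sar}. Dey, Jaggi and Langberg~\cite{DJL} showed how the adversary's uncertainty about the message can take the place of a key. Our codes use this idea. They also use the payload-and-tag layout of~\cite{BBK} and the works cited there, and they rely on channel noise to hide a key, as in~\cite{LEP}. Ostrev~\cite{Ost} obtained keyless authentication at rates up to a difference of mutual informations, in a different attack model. Simulatability is due to Maurer~\cite{Mau} and has been adapted to keyless authentication in~\cite{GK,TL}. Our definition is a multi-letter version for AVCs. Our analysis of a random tag function is modelled on the existence proof for non-malleable extractors by Dodis and Wichs~\cite{DW}.

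The more capable order is due to K\"orner and Marton~\cite{KM}. They showed that a good code for the weaker channel has a large subcode that is good for the stronger one. A subcode is not enough for an attack on the average error. For the full code, Fano's inequality gives a comparison that loses a factor of order $n$~\cite{Sas}; see~\cite{KH} for quantitative variants of the order. We remove this factor for strictly ordered channels by using Arimoto's functional~\cite{Ari}. The associated R\'enyi version of the more capable order has been studied by Hirche~\cite{Hir}.

\subsection*{Our Contributions}

Let $X$ be the channel input, let $Y$ be the receiver's output when the adversary is silent, and let $Z$ be the adversary's observation. Let $\kappa$ be the supremum of $I(X;Y)/I(X;Z)$ over input distributions. Thus $\kappa\le 1$ means that the adversary's channel is more capable. Let $\comni$ be the capacity against an omniscient adversary. Table~\ref{tab:summary} displays our main result (Theorem~\ref{thm:main}).

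\begin{table}[ht]
\centering
\caption{The deterministic authentication capacity.}
\label{tab:summary}
\begin{tabular}{lccc}
\toprule
 & $\kappa<1$ & $\kappa=1$ & $\kappa>1$\\
\midrule
simulatable & $\comni$ & $\comni$ & $\comni$\\
not simulatable & $\comni$ & $\comni$ (for error $O(1/n)$) & $\czero$\\
\bottomrule
\end{tabular}
\end{table}

The quality of the adversary's observation therefore only selects between two values. Positivity of $\comni$ is known to be equivalent to the failure of $I$-overwritability, so we obtain a criterion for positivity as well (Corollary~\ref{co:positive}). Two results underlie the table.

The first is a coding theorem (Theorem~\ref{thm:achieve}). It needs the receiver to have an advantage at just one input distribution, however small the advantage and however far that distribution is from achieving capacity. The adversary may know all but logarithmically many bits of the message.

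The second is a comparison of channels (Theorem~\ref{thm:transfer}). If $\kappa<1$, there is a constant $K$ such that any code decoded by the receiver with probability $\gamma$ is decoded by the adversary with probability at least $\gamma^K$. No assumption is made on the length, rate or structure of the code.

The result has three limitations. At $\kappa=1$, our converse in general needs error $O(1/n)$. Simulatability is a multi-letter condition, which we make single-letter only for the classes in Theorem~\ref{thm:local}. Finally, we do not evaluate $\comni$, which includes the Shannon capacity of a graph as a special case (Example~\ref{ex:graph}).

\subsection*{Organization}

Section~\ref{sec:prelim} fixes the model. Sections~\ref{sec:sim} and~\ref{sec:capable} introduce the two channel conditions and show that each lets the adversary decode. Section~\ref{sec:achieve} constructs full-rate codes when both fail, and Section~\ref{sec:main} proves the dichotomy. Section~\ref{sec:local} gives the single-letter form of simulatability, Section~\ref{sec:examples} contains examples, and Section~\ref{sec:concl} concludes. Three lemmas are proved in the appendices.

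\section{Preliminaries}\label{sec:prelim}

Notation: All alphabets are finite, and $[N]=\{1,\dots,N\}$. Bold letters denote sequences, and a channel applied to a sequence acts memorylessly. We write $I(p,V)$ for the mutual information across a channel $V$ with input distribution $p$. Logarithms are natural, except that rates in Section~\ref{sec:examples} are in bits.

\subsection{Channel Model}

The model is that of~\cite{BBK}. The main channel $W(y|x,s)$ has input alphabet $\cX$, state alphabet $\cS$ and output alphabet $\cY$. A state $s_0\in\cS$ represents a silent adversary. We put $W_0(y|x)=W(y|x,s_0)$ and $\czero=\max_p I(p,W_0)$, and we write $\bs_0$ for the constant sequence. The adversary observes the input through a channel $U(z|x)$ with output alphabet $\cZ$. It knows the code, and it draws its states from a \emph{strategy} $J(\bs|\z)$. Given the codeword $\x$, the triple $(\z,\bs,\y)$ has probability $U(\z|\x)J(\bs|\z)W(\y|\x,\bs)$.

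\subsection{Codes, Error Probability, and Capacities}

\begin{definition}[Deterministic authentication code]
An $(N,n)$ code consists of codewords $\x_1,\dots,\x_N\in\cX^n$ and a decoder $\phi:\cY^n\to[N]\cup\{0\}$, where $0$ is the alarm. For a uniform message $M\in[N]$, let
\[
e_0=\Pr[\phi(\Y)\ne M]\ \text{ under }\bs_0,
\qquad
e_1=\max_J\Pr[\phi(\Y)\notin\{M,0\}].
\]
The \emph{error} of the code is $\epsilon=\max\{e_0,e_1\}$.
\end{definition}

The average error used in~\cite{BBK} lies between $\epsilon$ and $2\epsilon$. A rate $R$ is \emph{achievable} if there are $(N_n,n)$ codes with $\liminf\frac1n\log N_n\ge R$ and errors $\epsilon_n\to0$. The supremum of achievable rates is $\cdet$. If we require $\epsilon_n=O(1/n)$, we call the supremum $\cfast$. Clearly $\cfast\le\cdet\le\czero$.

Let $\comni$ be the value of $\cdet$ when $U$ is the identity channel. The channel $W$ is \emph{$I$-overwritable} if, for all $x,x'$, the law $W_0(\cdot|x')$ is a convex combination of the laws $W(\cdot|x,s)$, $s\in\cS$. By~\cite[Theorems~X.1 and~X.3]{BBK},
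\begin{equation}\label{eq:omnipos}
\comni=0\quad\Longleftrightarrow\quad W\text{ is $I$-overwritable.}
\end{equation}

For a given list of codewords and any channel $V$ with input alphabet $\cX$, let
\[
\Pc(V)=\frac1N\sum_{\y}\max_{i\in[N]}V(\y|\x_i).
\]
This is the largest probability with which the message can be guessed from the output of $V$.

\section{Simulatability}\label{sec:sim}

The overwritability conditions of~\cite{KK,BBK} ask the adversary to imitate every prescribed input. The condition relevant to deterministic codes is weaker. The adversary may choose which input to imitate after seeing $\Z$, provided that its choice has the same distribution as the true input.

\begin{definition}[Simulatability]
The pair $(W,U)$ is \emph{$k$-letter simulatable} if, for every distribution $P$ on $\cX^k$, there is a conditional distribution $J(\tilde\x,\bs|\z)$ such that
\begin{equation}\label{eq:sim}
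\sum_{\x,\z,\bs}P(\x)U(\z|\x)J(\tilde\x,\bs|\z)W(\y|\x,\bs)=P(\tilde\x)W_0(\y|\tilde\x)
\qquad\text{for all }\tilde\x\in\cX^k,\ \y\in\cY^k.
\end{equation}
It is \emph{simulatable} if this holds for every $k$.
\end{definition}

Over a simulatable channel, a code cannot authenticate a message without disclosing it.

\begin{lem}\label{lem:simguess}
If $(W,U)$ is simulatable, every code with error $\epsilon$ satisfies $\Pc(U)\ge1-2\epsilon$.
\end{lem}

\begin{proof}
Apply~\eqref{eq:sim} with $k=n$ and with $P$ the law of $\x_M$. The adversary draws $(\tilde\X,\mathbf S)$ from $J$, and then draws $\tilde M$ uniformly among the messages whose codeword is $\tilde\X$. By~\eqref{eq:sim}, the pair $(\tilde M,\Y)$ has the law of a message and its undisturbed output. Hence $\phi(\Y)=\tilde M$ with probability at least $1-\epsilon$. Also $\phi(\Y)\in\{M,0\}$ with probability at least $1-\epsilon$. When both events occur, $\tilde M=M$. The guess $\tilde M$ was generated from $\Z$ alone.
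\end{proof}

If the channel is not simulatable, the receiver has a useful test. A \emph{test} is a function $\psi(\hat\bt,\y)\in\{0,1\}$, which checks the output $\y$ against an expected input $\hat\bt$. If $\bt$ is sent and the states are $\bs$, the test accepts with probability
\[
a(\bt,\bs,\hat\bt)=\sum_{\y}W(\y|\bt,\bs)\,\psi(\hat\bt,\y).
\]
The next lemma gives a test that the adversary fails even if it may choose $\hat\bt$ itself.

\begin{lem}\label{lem:test}
Suppose that $(W,U)$ is not simulatable. There are $k\ge1$ and $c>0$ such that, for every $\ell\ge1$, some distribution $Q$ on $\cX^{k\ell}$ and some test satisfy
\begin{equation}\label{eq:test}
\sum_{\bt}Q(\bt)\,a(\bt,\bs_0,\bt)\ge1-e^{-c\ell}
\qquad\text{and}\qquad
\sum_{\z}b(\z)\le e^{-c\ell},
\end{equation}
where $b(\z)=\max_{\bs,\hat\bt}\sum_{\bt}Q(\bt)U(\z|\bt)\,a(\bt,\bs,\hat\bt)$.
\end{lem}

\begin{proof}
Choose $k$ and $P$ for which~\eqref{eq:sim} has no solution, and treat blocks of length $k$ as single letters. As $J$ varies, the left side of~\eqref{eq:sim} ranges over a compact convex set of distributions that omits the right side. After shifting and scaling a separating functional, we get $\delta\in(0,1]$ and a function $f(\tilde x,y)\in[-1,1]$ whose mean is at least $\delta$ under the right side and at most $-\delta$ under every left side. Put
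\[
\pi(z)=\sum_xP(x)U(z|x),\qquad
\mu(z)=\max_{\tilde x,s}\sum_{x,y}P(x)U(z|x)W(y|x,s)f(\tilde x,y).
\]
Letting $J$ choose a maximizer for each $z$ shows that $\sum_z\mu(z)\le-\delta$.

Take $Q=P^{\otimes\ell}$, and accept when $\sum_{j=1}^{\ell}f(\hat t_j,y_j)\ge0$. Let $\lambda=\delta/2$, so that $e^{\pm\lambda f}\le1\pm\lambda f+\lambda^2$. Bounding $\psi$ by $\exp(\lambda\sum_jf(\hat t_j,y_j))$ and factoring over blocks gives
\[
b(\z)\le\prod_{j=1}^{\ell}\big[(1+\lambda^2)\pi(z_j)+\lambda\mu(z_j)\big].
\]
Hence $\sum_{\z}b(\z)\le(1+\lambda^2-\lambda\delta)^\ell\le e^{-\delta^2\ell/4}$. Bounding $1-\psi$ by $\exp(-\lambda\sum_jf(\hat t_j,y_j))$ gives the same bound on the probability that an undisturbed transmission is rejected. Take $c=\delta^2/4$.
\end{proof}

\section{More Capable Adversaries}\label{sec:capable}

The second condition involves only $W_0$ and $U$.

\begin{definition}[Information ratio]
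Let $\kappa$ be the least nonnegative number such that
\[
I(p,W_0)\le\kappa\, I(p,U)\qquad\text{for every distribution $p$ on $\cX$.}
\]
If there is no such number, let $\kappa=\infty$.
\end{definition}

Thus $U$ is more capable than $W_0$ exactly when $\kappa\le1$. This inequality compares conditional entropies. A rare decoding failure can contribute entropy of order $n$, so it does not directly compare error probabilities. We show that a strict inequality extends to a bounded functional. For $\alpha>1$, a channel $V$ and a vector $m\in[0,\infty)^{\cX}$, define
\[
F_V(m)=\sum_y\Big(\sum_xm_x^\alpha\,V(y|x)^\alpha\Big)^{1/\alpha}.
\]

\begin{lem}\label{lem:renyi}
If $\kappa<1$, there is an $\alpha>1$ such that $F_{W_0}(m)\le F_U(m)$ for all $m$.
\end{lem}

The proof is in Appendix~\ref{app:renyi}. Continuity at $\alpha=1$ is not sufficient, because for channels with zero entries the ratio of R\'enyi to Shannon information can be unbounded for every fixed $\alpha>1$.

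\begin{thm}\label{thm:transfer}
If $\kappa<1$, there is a constant $K\ge1$, depending only on $W_0$ and $U$, such that every code of every length satisfies
\[
\Pc(U)\ge\Pc(W_0)^K.
\]
In particular, $1-\Pc(U)\le K\,(1-\Pc(W_0))$.
\end{thm}

\begin{proof}
Take $\alpha$ from Lemma~\ref{lem:renyi}. For channels $V_1,\dots,V_n\in\{W_0,U\}$, let
\[
A(V_1,\dots,V_n)=\sum_{\y}\bigg(\sum_{i=1}^N\Big(\frac1N\prod_{t=1}^nV_t(y_t|x_{i,t})\Big)^\alpha\bigg)^{1/\alpha}.
\]
Fix a coordinate $t$ and the outputs in all other coordinates. The remaining sum over $y_t$ equals $F_{V_t}(m)$, where
\[
m_x^\alpha=\sum_{i:\,x_{i,t}=x}\Big(\frac1N\prod_{t'\ne t}V_{t'}(y_{t'}|x_{i,t'})\Big)^\alpha .
\]
The vector $m$ does not depend on $V_t$. Replacing $W_0$ by $U$ in one coordinate therefore cannot decrease $A$. Hence $A(W_0,\dots,W_0)\le A(U,\dots,U)$.

Now $A=\E\|\pi\|_\alpha$, where $\pi$ is the posterior distribution of the message. With $\beta=1-1/\alpha$, every probability vector satisfies $\|\pi\|_\infty\le\|\pi\|_\alpha\le\|\pi\|_\infty^\beta$. Since $\Pc=\E\|\pi\|_\infty$, Jensen's inequality gives
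\[
\Pc(W_0)\le A(W_0,\dots,W_0)\le A(U,\dots,U)\le\Pc(U)^\beta.
\]
Take $K=1/\beta$. The last assertion is Bernoulli's inequality.
\end{proof}

No such constant exists if $\kappa>1$, as the codes of Lemma~\ref{lem:carrier} show. On the boundary we use the classical entropy argument~\cite{KM,Sas}.

\begin{lem}\label{lem:boundary}
If $\kappa\le1$, every $(N,n)$ code with error $\epsilon$ satisfies $\Pc(U)\ge\frac12N^{-\epsilon}$.
\end{lem}

\begin{proof}
Send coordinate $t$ through $V_t\in\{W_0,U\}$. Given the other outputs, the information that output $t$ carries about $M$ is $I(p,V_t)$, where $p$ is the conditional law of the $t$-th input. Replacing $W_0$ by $U$ one coordinate at a time gives $H(M|\Z)\le H(M|\Y)$, with $\Y$ the output of $W_0$. By Fano's inequality, $H(M|\Y)\le\log2+\epsilon\log N$. Finally $\Pc(U)\ge e^{-H(M|\Z)}$, by $\|\pi\|_\infty\ge e^{-H(\pi)}$ and Jensen's inequality.
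\end{proof}

\section{Authentication at the No-Adversary Capacity}\label{sec:achieve}

Suppose now that $\kappa>1$ and that the channel is not simulatable. Our codewords have three segments. The first carries almost all of the message in an ordinary channel code. The second carries the rest in a code that the receiver can decode and the adversary cannot. The third is a tag that depends on the whole message and is checked by the test of Lemma~\ref{lem:test}.

The adversary observes the tag before it alters anything. It can also alter the hidden part of the message in a way that depends on the value of that part. We must show that, despite this, the tag expected for a false message is no better than one chosen from the adversary's observation. We use two lemmas. The first supplies the second segment.

\begin{lem}\label{lem:carrier}
Suppose that $\kappa>1$. There is a $c>0$ such that, for all large $r$, there are codewords $\bu_1,\dots,\bu_{N_1}\in\cX^r$ and a distribution $q$ on $\cZ^r$ with the following properties. The code has average error at most $e^{-cr}$ on $W_0$. Also, calling $(j,\z)$ \emph{exposed} if $U(\z|\bu_j)/N_1>e^{-cr}q(\z)$, we have
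\begin{equation}\label{eq:exposed}
\sum_{(j,\z)\text{ exposed}}\frac{U(\z|\bu_j)}{N_1}\le e^{-cr}.
\end{equation}
\end{lem}

\begin{proof}
Choose $p$ and $\gamma>0$ with $\rho:=I(p,U)+2\gamma<I(p,W_0)$. Draw $N_1=\lceil e^{r\rho}\rceil$ codewords with i.i.d.\ letters of law $p$. Let $q$ be the $r$-fold product of the output law of $U$ under $p$. The expected error on $W_0$ is exponentially small in $r$ by the random coding bound~\cite[Section~5.6]{Gal}. If $c\le\gamma$, an exposed pair satisfies $\log(U(\z|\bu_j)/q(\z))>r(I(p,U)+\gamma)$. Over the random codebook and the channel, the left side is a sum of $r$ bounded i.i.d.\ variables of mean $I(p,U)$. This event is therefore exponentially unlikely too. Fix a codebook for which the sum of the two probabilities is at most its mean, and take $c$ small enough.
\end{proof}

The second lemma is a concentration bound, proved in Appendix~\ref{app:conc} by a standard decoupling argument~\cite{dPG}. It bounds only the row sums of the weights. This matters because the adversary may map many messages to the same false message.

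\begin{lem}\label{lem:conc}
Let $(T_v)$ be finitely many i.i.d.\ random variables. Let $g$ take values in $[0,1]$ and satisfy $\E\,g(T_v,t)\le b$ for every fixed $t$. Let $w(v,v')\ge0$ satisfy
\[
w(v,v)=0,\qquad\sum_{v'}w(v,v')\le\eta\ \text{ for every }v,\qquad\sum_{v,v'}w(v,v')\le\omega.
\]
Then for every $\tau>0$,
\[
\Pr\Big[\sum_{v,v'}w(v,v')\,g(T_v,T_{v'})>8b\omega+4\eta\tau\Big]\le e^{-\tau}.
\]
\end{lem}

\begin{thm}\label{thm:achieve}
Suppose that $\kappa>1$ and that $(W,U)$ is not simulatable. There is a constant $A_0$ with the following property. Take any code for $W_0$ of length $n_0\ge2$, with $N_0\le|\cX|^{n_0}$ messages and average error $\epsilon_0$, and take any $\zeta\in(0,1)$. Then there is a deterministic authentication code with at least $N_0$ messages, length at most $n_0+A_0\log(n_0/\zeta)$, and error at most $\epsilon_0+\zeta$.
\end{thm}

\begin{proof}
Let $c$ be the smaller of the constants in Lemmas~\ref{lem:test} and~\ref{lem:carrier}. Let $\ell$ be large, and put $r=\lceil\ell+(k\ell/c)\log|\cZ|\rceil$, so that
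\begin{equation}\label{eq:r}
|\cZ|^{k\ell}e^{-cr}\le e^{-c\ell}.
\end{equation}
Take $Q$, $\psi$, $(\bu_j)$ and $q$ from the two lemmas.

\emph{Codebook:} Let $\mathbf c_1,\dots,\mathbf c_{N_0}$ be the given codewords. A message is a pair $v=(m,j)\in[N_0]\times[N_1]$. Draw tags $T_v\sim Q$ independently, one for each message. The codeword for $v$ is $(\mathbf c_m,\bu_j,T_v)$, of length $n=n_0+r+k\ell$. We will fix one realization of the tags, which the adversary then knows. Subscripts $1,2,3$ below refer to the three segments.

\emph{Decoder:} The receiver decodes the first two segments with their decoders for $W_0$ and obtains a message $v'$. It outputs $v'$ if $\psi(T_{v'},\y_3)=1$, and $0$ otherwise.

\emph{No-adversary error:} We have
\[
e_0\le\epsilon_0+e^{-cr}+\frac1{N_0N_1}\sum_v\big(1-a(T_v,\bs_0,T_v)\big).
\]
The last term has mean at most $e^{-c\ell}$ by~\eqref{eq:test}. So with probability at least $1/2$ over the tags, $e_0\le\epsilon_0+3e^{-c\ell}$.

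\emph{Error under attack:} Let $\Lambda_{\bs}(v'|v)$ be the probability that the first two segments are decoded as $v'$ when $v$ is sent and the states are $\bs$. This kernel does not depend on the tags. Revealing $m$ to the adversary can only increase $e_1$, and it makes $\z_1$ irrelevant. Given the codeword and the states, the three output segments are independent. Therefore
\[
e_1\le\frac1{N_0}\sum_{m,\z_2,\z_3}\max_{\bs}\sum_{j}\frac{U(\z_2|\bu_j)}{N_1}\,U(\z_3|T_{(m,j)})
\sum_{v'\ne(m,j)}\Lambda_{\bs}(v'|m,j)\,a(T_{(m,j)},\bs_3,T_{v'}).
\]
The innermost sum is at most $1$. By~\eqref{eq:exposed}, the terms with $(j,\z_2)$ exposed thus contribute at most $e^{-cr}$ in total. Let $\Sigma(m,\z_2,\z_3,\bs)$ be the sum over $j$ with those terms removed.

Fix $(m,\z_2,\z_3,\bs)$. Then $\Sigma$ has the form in Lemma~\ref{lem:conc}, with
\[
g(\bt,\hat\bt)=U(\z_3|\bt)\,a(\bt,\bs_3,\hat\bt),\qquad
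w\big((m,j),v'\big)=\frac{U(\z_2|\bu_j)}{N_1}\,\Lambda_{\bs}(v'|m,j)
\]
when $v'\ne(m,j)$ and $(j,\z_2)$ is not exposed, and with all other weights zero. The hypotheses of the lemma hold for
\[
b=b(\z_3),\qquad\eta=e^{-cr}q(\z_2),\qquad\omega=\omega(\z_2):=\frac1{N_1}\sum_jU(\z_2|\bu_j).
\]
There are at most $(|\cX||\cZ||\cS|)^n$ choices of $(m,\z_2,\z_3,\bs)$. Put $\tau=\log4+n\log(|\cX||\cZ||\cS|)$. With probability at least $3/4$, all of them satisfy
\[
\Sigma(m,\z_2,\z_3,\bs)\le8\,b(\z_3)\,\omega(\z_2)+4\tau e^{-cr}q(\z_2).
\]
Both $\omega$ and $q$ are probability distributions. Summing and using~\eqref{eq:test} and~\eqref{eq:r}, we obtain
\[
e_1\le e^{-cr}+8e^{-c\ell}+4\tau|\cZ|^{k\ell}e^{-cr}\le(9+4\tau)e^{-c\ell}.
\]

\emph{Length:} Some realization of the tags satisfies the bounds on both $e_0$ and $e_1$. We have $n-n_0=O(\ell)$ and $\tau=O(n_0+\ell)$. Taking $\ell=\lceil A'\log(n_0/\zeta)\rceil$ for a large enough constant $A'$ makes $(9+4\tau)e^{-c\ell}\le\zeta$.
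\end{proof}

\section{The Deterministic Capacity Dichotomy}\label{sec:main}

An adversary that can guess the message can act on its guess as an omniscient adversary would. Call a code \emph{$\delta$-secure} if every message $i$ satisfies
\[
\Pr[\phi(\Y)\ne i\mid\x_i,\bs_0]\le\delta
\qquad\text{and}\qquad
\max_{\bs}\Pr[\phi(\Y)\notin\{i,0\}\mid\x_i,\bs]\le\delta.
\]
Such a code has error at most $\delta$ for every $U$, including the identity.

\begin{lem}\label{lem:subcode}
If an $(N,n)$ code has error $\epsilon$ and $\Pc(U)\ge\gamma>0$, then it has a $(4\epsilon/\gamma)$-secure subcode with at least $\gamma N/2$ messages.
\end{lem}

\begin{proof}
Let $\delta_i$ be the sum of the two quantities in the definition of security. Let $g_i$ be the probability that the adversary's optimal guess is correct when $i$ is sent, so that $\frac1N\sum_ig_i\ge\gamma$. The adversary may play the maximizing state sequence for its guess. Hence $\frac1N\sum_ig_i\delta_i\le e_0+e_1\le2\epsilon$. The messages with $\delta_i>4\epsilon/\gamma$ therefore contribute at most $\gamma/2$ to $\frac1N\sum_ig_i$. Since $g_i\le1$, at least $\gamma N/2$ messages remain. Keep these, and let the decoder raise an alarm in place of any other message.
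\end{proof}

The next lemma is a routine concatenation, carried out in Appendix~\ref{app:boost}.

\begin{lem}\label{lem:boost}
Every rate below $\comni$ is achieved by $\delta_n$-secure codes with $\delta_n$ exponentially small in $n$.
\end{lem}

We can now prove the main result.

\begin{thm}\label{thm:main}
For every pair $(W,U)$,
\[
\cfast=\begin{cases}\czero&\text{if $\kappa>1$ and $(W,U)$ is not simulatable,}\\ \comni&\text{otherwise,}\end{cases}
\]
and every smaller rate is achievable with exponentially small error. Moreover, $\cdet=\cfast$ if $\kappa\ne1$, if $(W,U)$ is simulatable, or if $W_0$ is stochastically degraded with respect to $U$.
\end{thm}

\begin{proof}
Suppose that $\kappa>1$ and that $(W,U)$ is not simulatable. For any $R<\czero$, there are codes for $W_0$ of rate $R$ with exponentially small error. Apply Theorem~\ref{thm:achieve} to them with $\zeta=e^{-\theta n_0}$, padding with a fixed symbol to reach any given length. The resulting codes have exponentially small error and limiting rate at least $R/(1+A_0\theta)$. Since $\theta>0$ is arbitrary, $\cfast=\cdet=\czero$.

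In all other cases, Lemma~\ref{lem:boost} gives achievability of the rates below $\comni$. For the converse, take $(N_n,n)$ codes with errors $\epsilon_n\to0$, and note that $\Pc(W_0)\ge1-\epsilon_n$. If $\Pc(U)$ stays bounded away from zero, Lemma~\ref{lem:subcode} yields $O(\epsilon_n)$-secure subcodes of the same limiting rate. That rate is then at most $\comni$. The required bound on $\Pc(U)$ is obtained as follows.
\begin{itemize}
\item If $(W,U)$ is simulatable, $\Pc(U)\ge1-2\epsilon_n$ by Lemma~\ref{lem:simguess}.
\item If $\kappa<1$, then $\Pc(U)\ge1-K\epsilon_n$ by Theorem~\ref{thm:transfer}.
\item If $W_0$ is degraded with respect to $U$, then $\Pc(U)\ge\Pc(W_0)$.
\item If $\kappa=1$ and $\epsilon_n=O(1/n)$, then $\Pc(U)\ge\frac12N_n^{-\epsilon_n}$ by Lemma~\ref{lem:boundary}. This is bounded away from zero, because $(1-\epsilon_n)N_n\le|\cY|^n$.
\end{itemize}
Only the last case uses the speed at which the error vanishes.
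\end{proof}

Since $\kappa>1$ implies $\czero>0$, the theorem and~\eqref{eq:omnipos} give the positivity criterion.

\begin{co}\label{co:positive}
We have $\cfast=0$ if and only if $W$ is $I$-overwritable and at least one of the following holds: $U$ is more capable than $W_0$, or $(W,U)$ is simulatable. The same criterion holds for $\cdet$ whenever $\kappa\ne1$.
\end{co}

\begin{remark}
Suppose the adversary must choose $\bs$ from a prescribed set containing $\bs_0$, as under a power constraint. Theorem~\ref{thm:achieve} still applies, and the proof of Lemma~\ref{lem:subcode} can be run with permitted sequences only. So for a pair that is not simulatable, the constrained capacity is $\czero$ if $\kappa>1$, and it is the constrained omniscient capacity if $\kappa<1$.
\end{remark}

\section{Local Overwritability}\label{sec:local}

We now give a single-letter form of simulatability. For $z\in\cZ$, let $\cX_z=\{x:U(z|x)>0\}$ be the set of inputs consistent with $z$.

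\begin{definition}[Local overwritability]
The pair $(W,U)$ is \emph{locally overwritable} if, for every $z$ and every $x'\in\cX_z$, there is a distribution $P(\cdot|x',z)$ on $\cS$ such that
\[
\sum_sP(s|x',z)\,W(\cdot|x,s)=W_0(\cdot|x')\qquad\text{for all }x\in\cX_z.
\]
\end{definition}

This says that the restriction of $W$ to each $\cX_z$ is overwritable in the sense of~\cite{KK}.

\begin{definition}[Extremal channel]
The channel $W$ is \emph{extremal} if each law $W_0(\cdot|x')$ is an extreme point of the convex hull of $\{W(\cdot|x,s):x\in\cX,\ s\in\cS\}$.
\end{definition}

A channel is extremal if all the laws $W(\cdot|x,s)$ have the same Euclidean norm. This covers deterministic channels, and channels $Y=g(X,S)+\xi$ with independent noise $\xi$ in an abelian group. A deterministic channel followed by a memoryless channel with linearly independent rows is also extremal.

\begin{thm}\label{thm:local}
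Local overwritability implies simulatability. The converse holds if $W$ is extremal or if $U$ is deterministic.
\end{thm}

\begin{proof}
Assume local overwritability. Given $P$ and $\Z$, draw $\tilde\X$ from the posterior law of $\X$, and draw the states independently from $P(\cdot|\tilde X_t,Z_t)$. Then $\tilde\X$ has law $P$. Both $X_t$ and $\tilde X_t$ lie in $\cX_{Z_t}$, so given $(\X,\Z,\tilde\X)$ the output has law $W_0(\cdot|\tilde\X)$. This proves~\eqref{eq:sim}.

Now let $(W,U)$ be simulatable and $W$ extremal. Fix $z$ and $x'\in\cX_z$. Take $k=1$ and a distribution $P$ of full support with $P(x')=1-\eta$, where $\eta<(1-\eta)U(z|x')$. Let $J$ satisfy~\eqref{eq:sim}. Then $\Pr[\tilde X\ne x']=\eta<\Pr[Z=z]$, so $J(x',s|z)>0$ for some $s$. Equation~\eqref{eq:sim} with $\tilde x=x'$ writes $W_0(\cdot|x')$ as a convex combination in which $W(\cdot|x,s)$ has positive weight for every $x\in\cX_z$. By extremality, all these laws equal $W_0(\cdot|x')$. The point mass at $s$ therefore serves as $P(\cdot|x',z)$.

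Finally, let $U$ be deterministic, and suppose that the restriction of $W$ to some $\cX_z$ is not overwritable. The laws $W_0(\cdot|x)$, $x\in\cX_z$, are not all equal, since otherwise $s_0$ itself would overwrite. By~\cite{KK}, a channel that is not overwritable achieves its no-adversary capacity with deterministic codes against an oblivious adversary. Hence there is a code with codewords in $\cX_z^n$, at least two messages, and error $\epsilon<1/4$ against such an adversary. On this code $\Z$ is constant, so the myopic adversary is oblivious and $\Pc(U)\le1/2<1-2\epsilon$. By Lemma~\ref{lem:simguess}, $(W,U)$ is not simulatable.
\end{proof}

\begin{remark}
In general, $k=1$ does not suffice in the definition of simulatability. Take $U$ constant, and take the channel of~\cite[Example~IX.3]{BBK}, which is distribution overwritable but not overwritable. It is $1$-letter simulatable, since the adversary can draw $\tilde X$ independently and overwrite with it. By Theorem~\ref{thm:local}, it is not simulatable.
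\end{remark}

\section{Examples}\label{sec:examples}

In this section $h$ is the binary entropy function.

\subsection{Additive Channels}

\begin{example}[Additive channel with an arbitrary observer]\label{ex:additive}
Let $\cX=\cS=\cY=G$ be a finite abelian group, with $s_0=0$ and $Y=X+S+\xi$. Assume that the translates of the law of the noise $\xi$ are distinct. This channel is extremal and $I$-overwritable. No state gives two different inputs the same output law. So the channel is simulatable only if $Z$ determines $X$, in which case $\kappa\le1$. For every $U$, Theorem~\ref{thm:main} gives
\[
\cdet=\log_2|G|-H(\xi)\ \text{ if }\kappa>1,\qquad\cdet=0\ \text{ if }\kappa<1.
\]
Let $W_0=\mathrm{BSC}(p)$ and $U=\mathrm{BSC}(q)$, with $p<1/2$ and $q\le1/2$. Then $\kappa>1$ if $q>p$, and $W_0$ is degraded otherwise. This recovers~\cite[Theorems~X.4 and~X.5]{BBK}.
\end{example}

\begin{example}[The threshold is not degradedness]
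Keep $W_0=\mathrm{BSC}(p)$ with $0<p<1/2$, and let $U$ erase with probability $\theta<1$. The function $u\mapsto h(p*h^{-1}(u))$ is convex~\cite{WZ}, where $*$ is binary convolution. Hence $I(X;Y)\le(1-h(p))H(X)$, with equality at the uniform input, and $\kappa=(1-h(p))/(1-\theta)$. The capacity is $0$ for $\theta<h(p)$ and $1-h(p)$ for $\theta>h(p)$. Degradedness holds only for $\theta\le2p$.
\end{example}

\begin{example}[The threshold is not a comparison of capacities]
Let $Y$ be $X\oplus S$, erased with probability $\theta<1$, and let $U=\mathrm{BSC}(q)$ with $0<q\le1/2$. This channel is extremal and not locally overwritable. If $\Pr[X=1]=t$ and $t\to0$, then $I(X;Y)=(1-\theta)h(t)$ while $I(X;Z)=O(t)$. So $\kappa=\infty$ and $\cdet=1-\theta$. This holds even if the receiver loses almost every bit and the adversary sees almost every bit correctly.
\end{example}

\subsection{Simulatable Channels}

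\begin{example}[Graph channels]\label{ex:graph}
Let $\Gamma$ be a graph with vertex set $\cX=\cY$, and let $\cS=\cX\cup\{s_0\}$. The output is $s$ if $s$ is a neighbor of $x$, and it is $x$ otherwise. Against an omniscient adversary, each message fails with probability $0$ or $1$. The codewords that never fail form an independent set in the strong power of $\Gamma$, and every such set is a code with error zero. Thus $\comni=\log_2\Theta(\Gamma)$, where $\Theta$ is the Shannon capacity of the graph.

The pair $(W,U)$ is locally overwritable exactly when every $\cX_z$ is a clique. If some $\cX_z$ is not a clique, then $Z$ does not determine $X$, so $\kappa>1$. Therefore
\[
\cdet=\begin{cases}\log_2\Theta(\Gamma)&\text{if every $\cX_z$ is a clique,}\\ \log_2|\cX|&\text{otherwise.}\end{cases}
\]
\end{example}

\begin{example}[Superactivation]
Let the first channel carry one bit without noise, and let its adversary see nothing but be able to replace the bit by either value. This channel is simulatable and $I$-overwritable, so its capacity is zero. Let the second be the binary channel of Example~\ref{ex:additive} with $0<q<p<1/2$, whose capacity is also zero. Use them in parallel against one adversary that controls both.

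Varying only the first input shows that $\kappa=\infty$. The product channel is extremal. It is not locally overwritable, because every input is consistent with every observation and no state removes the dependence on the second input. Hence $\cdet=2-h(p)$, which is the sum of the two no-adversary capacities.
\end{example}

\section{Conclusions}\label{sec:concl}

For deterministic authentication codes, what matters is whether the adversary can learn the message. It can if its channel is strictly more capable than the receiver's, or if the channel is simulatable. The capacity is then the omniscient one. If its channel is not more capable and the channel is not simulatable, a logarithmic number of extra symbols secures any channel code. With error $O(1/n)$, the boundary of the more capable order belongs to the omniscient side, and the classification covers every channel.

Two questions remain. The first is whether $\cdet=\cfast$ throughout the boundary $\kappa=1$. This would follow if vanishing block error always passed from a channel to a more capable one. The second is whether simulatability is decidable outside the classes of Theorem~\ref{thm:local}.

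\appendices

\section{Proof of Lemma~\ref{lem:renyi}}\label{app:renyi}

By homogeneity, we may assume that $p_x=m_x^\alpha$ is a probability distribution. Let $1<\alpha\le2$ and $\beta=1-1/\alpha\le1/2$. Let $\nu$ be the smallest nonzero entry of $W_0$ and $U$. For $V\in\{W_0,U\}$, put $q_y=\sum_xp_xV(y|x)$, and discard outputs with $q_y=0$. Define
\[
d_y=\sum_x\frac{p_xV(y|x)}{q_y}\log\frac{V(y|x)}{q_y},
\qquad
D_y=\frac1{\alpha-1}\log\sum_x\frac{p_xV(y|x)}{q_y}\Big(\frac{V(y|x)}{q_y}\Big)^{\alpha-1}.
\]
Direct substitution gives
\[
I(p,V)=\sum_yq_yd_y,
\qquad
G_V:=F_V(m)-1=\sum_yq_y\big(e^{\beta D_y}-1\big).
\]
We must show that $G_{W_0}\le G_U$ for some $\alpha$ that does not depend on $p$. Since the nonzero entries of $V$ lie in $[\nu,1]$,
\begin{equation}\label{eq:Drange}
\log(\nu/q_y)\le D_y\le\log(1/q_y).
\end{equation}

\emph{Step 1: Comparing $D_y$ with $d_y$.} Let $T=\{x:V(y|x)>0\}$ and $\varrho(x)=V(y|x)p(T)/q_y$. Take expectations under $p$ conditioned on $T$. Then $\E\varrho=1$ and $0<\varrho\le1/\nu$, and
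\[
d_y=\log\frac1{p(T)}+\E[\varrho\log\varrho],
\qquad
D_y=\log\frac1{p(T)}+\frac{\log\E\varrho^\alpha}{\alpha-1}.
\]
Put $c_\alpha=\alpha\nu^{1-\alpha}\ge1$. For $0<u\le1/\nu$ we have
\[
\frac{u^\alpha-1-\alpha(u-1)}{\alpha-1}\le c_\alpha\,(u\log u-u+1).
\]
Indeed, both sides and their first derivatives vanish at $u=1$, and the second derivatives satisfy $\alpha u^{\alpha-2}\le c_\alpha/u$. Using $\log\E\varrho^\alpha\le\E\varrho^\alpha-1$ for the upper bound and Jensen's inequality for the lower bounds, we obtain
\begin{equation}\label{eq:Dd}
0\le\log\frac1{p(T)}\le d_y\le D_y\le c_\alpha d_y.
\end{equation}

\emph{Step 2: Singular outputs.} Choose $x^*$ with $p_{x^*}\ge1/|\cX|$, and call an output $y$ of $V$ \emph{singular} if $V(y|x^*)=0$. Let $\sigma_V$ be the sum of $q_y$ over singular outputs. Fix an input $x$, and consider the input distribution with mass $t$ on $x$ and $1-t$ on $x^*$. As $t\to0$, its mutual information across $V$ is
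\[
t\log(1/t)\sum_{y:\,V(y|x^*)=0}V(y|x)+O(t).
\]
By the definition of $\kappa$, the coefficient of $t\log(1/t)$ for $W_0$ is at most $\kappa$ times the coefficient for $U$. Averaging over $x$ with weights $p_x$ gives
\begin{equation}\label{eq:sigma}
\sigma_{W_0}\le\kappa\sigma,\qquad\text{where }\sigma:=\sigma_U.
\end{equation}
Put $L=\max\{0,\log(\nu/\sigma)\}$. If $\sigma=0$, neither channel has singular outputs, and we put $L=0$. A singular output of either channel has $q_y\le\sigma$ and $p(T)\le1-1/|\cX|$. By~\eqref{eq:Drange} and~\eqref{eq:Dd}, it satisfies
\[
D_y\ge L\qquad\text{and}\qquad D_y\ge1/|\cX|.
\]
Let $\chi(u)=e^u-1-u$, which is nonnegative, increasing and convex on $[0,\infty)$. These bounds and~\eqref{eq:Dd} give three lower bounds on $G_U$:
\begin{equation}\label{eq:GU}
G_U\ge\beta I(p,U)+\sigma\chi(\beta L),
\qquad
G_U\ge\sigma(e^{\beta L}-1),
\qquad
G_U\ge\frac{\sigma\beta}{|\cX|}.
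\end{equation}

\emph{Step 3: An upper bound on $G_{W_0}$.} From now on $V=W_0$. By~\eqref{eq:Dd},
\begin{equation}\label{eq:GW}
G_{W_0}\le c_\alpha\beta I(p,W_0)+\sum_yq_y\chi(\beta D_y).
\end{equation}
A nonsingular output has $q_y\ge\nu/|\cX|$, so $D_y\le B:=\log(|\cX|/\nu)$. Since $\chi(u)\le u(e^u-1)$, the nonsingular outputs contribute at most $\beta B\,G_{W_0}$ to the sum in~\eqref{eq:GW}.

For a singular output, write $D_y=L+\Delta$ with $\Delta\ge0$. By~\eqref{eq:Drange}, $q_y\le e^{-L-\Delta}\le(\sigma/\nu)e^{-\Delta}$. By convexity of $\chi$,
\[
\chi(\beta D_y)-\chi(\beta L)\le\beta\Delta\,(e^{\beta D_y}-1)\le\beta\Delta\,e^{\beta\Delta}\big(e^{\beta L}-1+\beta\Delta\big).
\]
Recall that $\beta\le1/2$, and note that $\Delta e^{-\Delta/2}$ and $\Delta^2e^{-\Delta/2}$ are both at most $3$. Using the last two bounds in~\eqref{eq:GU}, we get
\[
q_y\big[\chi(\beta D_y)-\chi(\beta L)\big]
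\le\frac{3\beta}{\nu}\,\sigma\big(e^{\beta L}-1+\beta\big)
\le\frac{3\beta(1+|\cX|)}{\nu}\,G_U.
\]
The singular outputs therefore contribute at most $\sigma_{W_0}\chi(\beta L)+\beta B'G_U$, where $B'=3|\cY|(1+|\cX|)/\nu$.

Insert both contributions into~\eqref{eq:GW}. Then use $I(p,W_0)\le\kappa I(p,U)$, the bound~\eqref{eq:sigma}, and the first bound in~\eqref{eq:GU}. The result is
\[
(1-\beta B)\,G_{W_0}\le(c_\alpha\kappa+\beta B')\,G_U.
\]
The constants $B$ and $B'$ depend on neither $p$ nor $\alpha$. As $\alpha\to1$ we have $\beta\to0$ and $c_\alpha\to1$. Since $\kappa<1$, some $\alpha>1$ satisfies $c_\alpha\kappa+\beta B'<1-\beta B$. For this $\alpha$, $G_{W_0}\le G_U$ for every $p$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:conc}}\label{app:conc}

Let $\Sigma$ denote the sum in the lemma. If $\eta=0$, then $\Sigma=0$, so assume $\eta>0$. Let $\mathcal A$ be a uniformly random subset of the indices, independent of $(T_v)$, and put
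\[
\Sigma_{\mathcal A}=\sum_{v\in\mathcal A}\sum_{v'\notin\mathcal A}w(v,v')\,g(T_v,T_{v'}).
\]
Since $w(v,v)=0$, the average of $\Sigma_{\mathcal A}$ over $\mathcal A$ is $\Sigma/4$. By Jensen's inequality, $\E\,e^{\Sigma/(4\eta)}\le\E\,e^{\Sigma_{\mathcal A}/\eta}$.

Condition on $\mathcal A$ and on $(T_{v'})_{v'\notin\mathcal A}$. Then $\Sigma_{\mathcal A}/\eta$ is a sum of independent variables $\xi_v\in[0,1]$, $v\in\mathcal A$, whose means add up to at most $b\omega/\eta$. Since $e^u\le1+2u$ on $[0,1]$, we have $\E e^{\xi_v}\le e^{2\E\xi_v}$. It follows that $\E\,e^{\Sigma/(4\eta)}\le e^{2b\omega/\eta}$. Markov's inequality completes the proof. \hfill$\square$

\section{Proof of Lemma~\ref{lem:boost}}\label{app:boost}

Fix $0\le R<R'<\comni$ and a small $\delta>0$. When $U$ is the identity, every code has $\Pc(U)\ge\Pc(W_0)\ge1-\epsilon$. Lemma~\ref{lem:subcode} therefore gives a $\delta$-secure $(N',n')$ code with $N'\ge e^{n'R'}$ and $n'$ as large as we wish. Use it as an inner code.

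A Hamming ball of radius $4\delta L$ in $[N']^L$ has at most $2^L(N')^{4\delta L}$ points. A greedy choice thus gives an outer code of length $L$, with distance greater than $4\delta L$ and with at least $2^{-L}(N')^{(1-4\delta)L}$ words. The concatenated code has rate at least $(1-4\delta)R'-(\log2)/n'$. This exceeds $R$ if $\delta$ is small and $n'$ is large.

The receiver decodes each inner block. It outputs the outer word that agrees with these decisions in all but at most $2\delta L$ positions, and it raises an alarm if there is none. The distance makes this word unique. Under $\bs_0$, an error requires more than $2\delta L$ inner failures. Under any $\bs$, accepting a false word requires more than $2\delta L$ inner blocks to output a false message. Given the codeword and $\bs$, the blocks are independent, and each such event has probability at most $\delta$. By Hoeffding's inequality, the concatenated code is $e^{-2\delta^2L}$-secure. Padding covers lengths that are not multiples of $n'$. \hfill$\square$

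\end{document}
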